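\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\KK}{KK}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand*{\TK}{\underline{\mathrm K}}
\newcommand*{\RedK}{\widetilde{\mathrm K}}
\newcommand*{\Gr}{\mathrm{Gr}}
\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\T}{\mathbb T}
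\newcommand*{\Proj}{\mathbb P}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Fun}{\mathsf C}
\newcommand*{\Boot}{\mathcal B}
\newcommand*{\Dual}{\mathcal D}
\newcommand*{\Fin}{\mathcal F}
\newcommand*{\defeq}{\coloneqq}

\begin{document}
\title{A universal coefficient theorem via correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. We show that every dualisable object of the equivariant bootstrap class in Kasparov theory is a direct summand of a closed smooth $G$-manifold. Thus the category of correspondences between such manifolds becomes triangulated when its idempotents are split.

This yields a short exact universal coefficient sequence for every finite group, with no primes inverted. The invariant is K-theory with coefficients in closed $G$-manifolds, and its operations are the correspondences. It classifies the pointwise outer actions in the bootstrap class on stable Kirchberg algebras, and we determine its range. The statement about direct summands fails for every infinite compact Lie group, and we find the exact obstruction for the circle. For groups of odd prime order, we also show that the bootstrap class contains objects that are not equivalent to commutative ones.
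\end{abstract}
\maketitle

\section{Introduction}

In the absence of a group action, the Kasparov theory of Type~I $\Cont^*$-algebras is a part of topology. Every separable algebra of Type~I is $\KK$-equivalent to a commutative one, and the Universal Coefficient Theorem of Rosenberg and Schochet~\cite{RS} computes its Kasparov groups from K-theory. The aim of this article is to find substitutes for these two facts that hold for actions of an arbitrary finite group.

Our starting point is the description of Kasparov theory by geometric cycles, which goes back to Baum and Douglas~\cite{BD} and to Connes and Skandalis~\cite{CS}. Let $G$ be a compact Lie group. A \emph{correspondence} from $M$ to $M'$ is a diagram of $G$-spaces $M\leftarrow W\to M'$, where the second map is K-oriented and $W$ carries an equivariant K-theory class. Heath Emerson and Ralf Meyer~\cite{EM} organise correspondences into a category, and they prove that
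\begin{equation}\label{eq:EM}
 \widehat{\textsc{kk}}{}^*_G(M,M')\cong\KK^G_*\bigl(\Cont(M),\Cont(M')\bigr)
\end{equation}
for closed smooth $G$-manifolds, compatibly with composition. We write $\Lambda$ for the category of closed, K-oriented, smooth $G$-manifolds and correspondences. By~\eqref{eq:EM}, it is a full subcategory of $\KK^G$.

How much of Kasparov theory does $\Lambda$ see? It is contained in the \emph{equivariant bootstrap class} $\Boot$, which consists of the actions that are $\KK^G$-equivalent to actions on Type~I algebras~\cite{DEM}. This class is generated by manifolds if we allow direct sums and mapping cones. But a correspondence, unlike a map, has no evident mapping cone among spaces. For the circle group, Emerson~\cite{E} used localisation to find objects of $\Boot$ that are not equivalent to commutative ones. Meyer~\cite[\S1]{M} left open whether such objects exist for groups of prime order.

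Our main result is that, for finite $G$, \emph{every dualisable object of $\Boot$ is a direct summand of $\Cont(M)$ for a closed, K-oriented, smooth $G$-manifold $M$} (Theorem~\ref{the:main}). So the dualisable part of the bootstrap class is exactly the idempotent completion of $\Lambda$. In particular, every correspondence has a mapping cone in this completion.

This leads to a description of all of $\Boot$. For a separable $G$-$\Cont^*$-algebra $A$, the groups
\[
 \TK(A)(M)\defeq\KK^G_*(\Cont(M),A)\cong\K_{*+\dim M}\bigl(\Cont(M,A)\rtimes G\bigr)
\]
form a module over $\Lambda$. For every finite group $G$, all $A\in\Boot$ and all separable $B$, we obtain a natural exact sequence
\begin{equation}\label{eq:UCT}
 0\to\Ext^1_\Lambda\bigl(\TK(A[1]),\TK(B)\bigr)\to\KK^G_0(A,B)\to\Hom_\Lambda\bigl(\TK(A),\TK(B)\bigr)\to0.
\end{equation}
The equivalence classes in $\Boot$ correspond bijectively to the isomorphism classes of countable flat $\Lambda$-modules. By the theorem of Gabe and Szab\'o~\cite{GS}, the same modules classify the pointwise outer actions in $\Boot$ on stable Kirchberg algebras up to cocycle conjugacy. For the trivial group, \eqref{eq:UCT} is a form of the multicoefficient theorem of Dadarlat and Loring~\cite{DL}.

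Short exact universal coefficient sequences have been established by Manuel K\"ohler~\cite{Ko} for groups of prime order, and by Meyer and Nadareishvili~\cite{MN2} for cyclic groups of square-free order. For a general finite group, there is such a sequence after inverting the group order~\cite{MN1}; see also~\cite{BDM}. Integrally, Dell'Ambrogio~\cite{D} constructs a conditionally convergent spectral sequence, and Bunke and D\"unzinger~\cite{BuD} derive formulas from an enrichment in $G$-spectra. The invariants in \cite{Ko,MN1,MN2} involve finitely many groups and are much better suited to computation than ours, which involves countably many. In return, \eqref{eq:UCT} needs no hypothesis on the finite group or on divisibility.

The homological algebra behind~\eqref{eq:UCT} is known. If $\Lambda$ is replaced by the category of \emph{all} compact objects of $\Boot$, then such a sequence follows from general results of Neeman~\cite{N} and of Christensen and Strickland~\cite{CSt}. That category is itself defined through Kasparov theory. The new point is that manifolds suffice, so that the test objects and the operations are topological. This is not formal. Our main result fails for every infinite compact Lie group, and \eqref{eq:UCT} fails for the two-dimensional torus.

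The main step is to show that a correspondence of finite order is a direct summand of a \emph{map}. By duality, the correspondence is a K-theory class $\xi$. Its classifying map to a Grassmannian does not split off $\xi$ in general, because it also produces all the Adams operations $\psi^d(\xi)$. Therefore, we first multiply $\xi$ by the tautological line bundle $L$ on a projective space. This attaches the label $L^d$ to $\psi^d(\xi)$. Then we find a K-homology class of the projective space that reads the label and removes the terms with $\psi^d(\xi)\neq\xi$.

This argument draws on the description of K-theory cooperations through integer-valued polynomials by Adams, Harris and Switzer~\cite{AHS}. It is also guided by two facts that we do not use in the proofs: $p$-adic K-theory is a pro-Galois extension of the $K(1)$-local sphere~\cite{Ro}, and modules over a separable algebra are direct summands of extended modules~\cite{Ba}.

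The main step works for all compact Lie groups, with a suitable notion of finite order. For the circle, we deduce that Emerson's obstruction is the only one (Theorem~\ref{the:circle}). Finally, direct summands cannot be avoided. For every odd prime $p$, there is a dualisable $\Z/p$-action in $\Boot$ that is not equivalent to any commutative one (Theorem~\ref{the:noncomm}). This answers Meyer's question for odd primes.

\section{Geometric objects}

We first fix notation and recall some standard results. Then we introduce the objects of Kasparov theory that come from manifolds.

Throughout, $G$ is a compact Lie group and $R\defeq R(G)$ is its complex representation ring. Subgroups are closed, and representations are complex and finite-dimensional. By~\cite{S1}, $R$ is a finitely generated ring and $R(H)$ is a finitely generated $R$-module for each subgroup $H$. So $R$ is Noetherian, and $R/\mathfrak m^k$ is finite for each maximal ideal $\mathfrak m$.

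The Kasparov category $\KK^G$ of separable $G$-$\Cont^*$-algebras is $R$-linear, triangulated and symmetric monoidal, and it has countable direct sums \cite{Ka,MNe}. We write exact triangles as $A\to B\to C\to A[1]$ and call $C$ the \emph{cone} of the first morphism. The cone of an endomorphism $r$ of $A$ is denoted by $A/r$. Morphisms are composed from right to left, and direct summands are always taken in $\KK^G$.

\subsection{Finite complexes and the bootstrap class}

Let $\Dual$ be the thick subcategory and $\Boot$ the localising subcategory generated by $\Cont(G/H)$ for all subgroups $H$. If $G$ is finite, then $\Boot$ consists of the objects that are equivalent to actions on Type~I algebras; see \cite[Theorem 3.10]{DEM} and \cite[\S3]{MN1}.

For a pointed compact $G$-space $X$, let $\Fun X$ be the algebra of continuous functions that vanish at the base point. We use the equivariant Spanier--Whitehead category~\cite{LMS}. Its objects are the formal desuspensions $S^{-U}\wedge X$ of finite pointed $G$-CW-complexes by representations $U$, and its morphisms are the \emph{stable maps}. Closed smooth $G$-manifolds are finite $G$-CW-complexes~\cite{I}. The category is triangulated and symmetric monoidal, and each object $X$ has a dual $DX$.

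Since $\Fun S^U\cong\C$ by Bott periodicity, $\Fun$ extends to a contravariant, exact, symmetric monoidal functor from this category to $\Dual$. In particular, $\Fun DX$ is dual to $\Fun X$. It follows that $\Dual$ is closed under tensor products and that each $A\in\Dual$ has a dual $A^\vee\in\Dual$. Then
\[
 \KK^G_*(A,B)\cong\K^G_*(A^\vee\otimes B)\cong\K_*\bigl((A^\vee\otimes B)\rtimes G\bigr).
\]
This group is countable and commutes with countable direct sums in $B$. It is finitely generated over $R$ if $B\in\Dual$, because $\K^G_*(\Cont(G/H))=R(H)$.

\begin{lemma}\label{lem:hocolim}
Any $A\in\Boot$ is the homotopy colimit of a sequence in $\Dual$. It is dualisable if and only if it belongs to $\Dual$.
\end{lemma}

\begin{proof}
This is standard. Let $P$ run through $\Cont(G/H)$ and $\Cont(G/H)[1]$ for the countably many conjugacy classes of subgroups. Start with $A_0=0$. Given $A_n\to A$, we may either add a summand $P$ in order to lift a given morphism $P\to A$, or pass to the cone of a morphism $P\to A_n$ that vanishes in $A$. All the groups involved are countable, so we may order these steps in such a way that each such morphism is eventually treated. The resulting morphism from the homotopy colimit to $A$ is invertible on $\KK^G_0(P,-)$ for all $P$. Hence it is invertible.

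If $A$ is dualisable, then $\KK^G_0(A,-)$ commutes with countable direct sums. So $\Id_A$ factors through some $A_n$.
\end{proof}

\begin{definition}
An object of $\KK^G$ is \emph{geometric} if it is a direct summand of $\Fun X$ for a finite pointed $G$-CW-complex $X$.
\end{definition}

Geometric objects belong to $\Dual$. They are closed under finite direct sums, direct summands, suspensions and tensor products. The cone of $f^*$ is geometric for any stable map $f$. The next lemma uses the retraction argument of~\cite{BOSW}.

\begin{lemma}\label{lem:manifold}
An object is geometric if and only if it is a direct summand of $\Cont(M)$ for a closed, K-oriented, smooth $G$-manifold $M$.
\end{lemma}

\begin{proof}
A finite $G$-CW-complex $X$ is an equivariant retract of an invariant open subset $O$ of a representation $V$. Choose a smooth, proper, invariant function $h\colon O\to[0,\infty)$ and a regular value $c>\max_X h$. Then
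\[
 M\defeq\{(v,r)\in O\times\R\mid h(v)+r^2=c\}
\]
is a closed $G$-manifold. It is K-oriented because $\mathrm TM\oplus\R\cong M\times(V\oplus\R)$. The map $x\mapsto\bigl(x,\sqrt{c-h(x)}\bigr)$ embeds $X$ as a retract of $M$, and $\Fun X$ is a direct summand of $\Cont(X)$. The converse holds because $M$ is a finite $G$-CW-complex.
\end{proof}

\subsection{Projective spaces and Grassmannians}\label{sec:Grass}

Let $E$ be a $G$-vector bundle of rank $n$ over a compact $G$-space $Z$, and let $L$ be the tautological line bundle on $\Proj E$. The projective bundle theorem~\cite{S2} says that $\K^*_G(\Proj E)$ is free over $\K^*_G(Z)$ with basis $1,L,\dots,L^{n-1}$, and
\begin{equation}\label{eq:projective}
 \sum_{i=0}^n(-1)^i\lambda^i(E)L^{n-i}=0.
\end{equation}

We need its usual consequences for a Grassmannian $\Gr$ of subspaces of a representation. The $R$-algebra $\K^*_G(\Gr)$ is generated by the exterior powers of the tautological bundle. It has a finite $R$-basis, which restricts to a basis of $\K^*_H(\Gr)$ for every subgroup $H$. The cone $C$ of the resulting morphism $\C^m\to\Cont(\Gr)$ satisfies $\K^G_*(C\otimes\Cont(G/H))=0$ for all $H$. Hence $\K^G_*(C\otimes C^\vee)=0$, so that $C=0$. Thus
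\begin{equation}\label{eq:Grass}
 \Cont(\Gr)\cong\C^m\qquad\text{in }\KK^G.
\end{equation}
So a morphism from $\Cont(\Gr)$, or from a direct summand of it, to any object is the same as an $R$-linear map on $\K^G_0$. The isomorphism~\eqref{eq:Grass} also holds for manifolds of complete flags.

\section{Correspondences as direct summands of maps}

This section contains the main construction. We first produce a K-homology class that makes the Adams operations act trivially on a given class. Then we use it to replace a morphism in Kasparov theory by a stable map.

\begin{definition}
An element $x$ of an $R$-module is \emph{$R$-finite} if the set $Rx$ is finite. An object $T$ of $\Dual$ is \emph{$R$-finite} if $\Id_T$ is so.
\end{definition}

If $G$ is finite, then an element is $R$-finite if and only if it has finite order.

\subsection{Separating the Adams operations}

\begin{proposition}\label{pro:Adams}
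Let $Z$ be a compact $G$-space and let $\eta\in\K^0_G(Z)$ be $R$-finite. There are a representation $V$ and an $R$-linear map $e\colon\K^0_G(\Proj V)\to R$ with
\[
 e(L)=1,\qquad e(L^d)\,\psi^d(\eta)=e(L^d)\,\eta\quad\text{for all }d\ge1.
\]
\end{proposition}

\begin{proof}
Call a sequence $(a(d))_{d\ge1}$ in an $R$-module $N$ \emph{admissible} if $a(d)=\rho(L^d)$ for some representation $V$ and some $R$-linear map $\rho\colon\K^0_G(\Proj V)\to N$. We must find an admissible sequence $a$ in $R$ with $a(1)=1$ and $a(d)(\psi^d\eta-\eta)=0$.

Admissible sequences form an $R$-module because $\Proj V$ and $\Proj V'$ both embed into $\Proj(V\oplus V')$. Those with values in $R$ are closed under pointwise products: the Segre map $\Proj V\times\Proj V'\to\Proj(V\otimes V')$ pulls $L$ back to $L\otimes L$, and
\[
 \K^0_G(\Proj V\times\Proj V')\cong\K^0_G(\Proj V)\otimes_R\K^0_G(\Proj V').
\]
The sequence $d\mapsto\binom{d-1}{j}$ is admissible for each $j\ge0$. Indeed, it is the coefficient of $(L-1)^j$ in $L^{-1}L^d\in R[L]/(L-1)^{j+1}=\K^0_G(\Proj\C^{j+1})$. In particular, constant sequences are admissible.

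We claim that $d\mapsto\psi^d\eta$ is admissible. It suffices to check this for the class of a $G$-vector bundle $E\subseteq Z\times V$ of constant rank. By~\eqref{eq:projective} and Newton's identities, $\psi^d(E)$ is the trace of multiplication by $L^d$ on the free $\K^0_G(Z)$-module $\K^0_G(\Proj E)$. Since $L$ is pulled back along $\Proj E\to\Proj V$, the claim follows.

So we may write $\psi^d\eta=\rho(L^d)$ with an $R$-linear map $\rho$ on $B\defeq\K^0_G(\Proj V_0)$ for some representation $V_0$. The $R$-module $B$ has the basis $L,L^2,\dots,L^n$ with $n=\dim V_0$.

Next we show that $\rho(B)$ is finite. The ring $R$ is a finitely generated module over $\psi^d(R)$. For a unitary group, this holds because the ring of all Laurent polynomials in $t_1,\dots,t_k$ is finite over the symmetric Laurent polynomials in $t_1^d,\dots,t_k^d$. The general case follows by embedding $G$ into a unitary group. The annihilator $J$ of $\eta$ has finite index in $R$. Hence so has the ideal $\psi^d(J)R$, which annihilates $\psi^d\eta$. Thus $\rho(B)$ is generated by finitely many $R$-finite elements. Its annihilator $I$ has finite index, and $\rho(IB)=0$.

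It now suffices to find an admissible sequence $a$ in $R$ with
\begin{equation}\label{eq:goal}
 a(1)=1,\qquad a(d)(L^d-L)\in IB\quad\text{for all }d\ge1.
\end{equation}
We may assume $I\ne R$. Write $R/I$ as a product of finite local rings $R_\nu$. Fix $\nu$, and let $k$ be the residue field of $R_\nu$ and $p$ its characteristic. Choose $q\ge1$ such that $x^q=1$ for all units and $x^q=0$ for all non-units $x\in R_\nu$.

Let $m$ be the order of $L$ in the finite group $(B\otimes_Rk)^\times$. The kernel of $(B\otimes_RR_\nu)^\times\to(B\otimes_Rk)^\times$ is a $p$-group. Hence there is $s\ge0$ such that $L^d=L$ in $B\otimes_RR_\nu$ whenever both $m$ and $p^s$ divide $d-1$.

Let $b_1(d),\dots,b_n(d)\in R$ be the coordinates of $L^d-L$ in our basis of $B$. These sequences are admissible, and hence so is
\[
 a_\nu(d)\defeq\prod_{i=1}^n\bigl(1-b_i(d)^q\bigr)\cdot\prod_{j=0}^{s-1}\left(1-\binom{d-1}{p^j}^{q}\right).
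\]
We have $a_\nu(1)=1$. The first product vanishes in $R_\nu$ unless all $b_i(d)$ vanish in $k$, that is, unless $m$ divides $d-1$. By Lucas' Theorem, $\binom{d-1}{p^j}$ is congruent modulo $p$ to the $j$th digit of $d-1$ in base $p$. So the second product vanishes in $R_\nu$ unless $p^s$ divides $d-1$. Therefore, $a_\nu(d)(L^d-L)=0$ in $B\otimes_RR_\nu$ for all $d$.

Lift the minimal idempotents of $R/I$ to elements $\epsilon_\nu\in R$ with $\sum\epsilon_\nu=1$. Then $a\defeq\sum\epsilon_\nu a_\nu$ satisfies~\eqref{eq:goal}.
\end{proof}

\subsection{The classifying map}

Let $\beta=H-1\in\RedK^0(S^2)$ be the Bott class, where $H$ is the Hopf line bundle. For a pointed compact $G$-space $Y$, we have
\begin{equation}\label{eq:lambda}
 \lambda^d(\beta\otimes y)=(-1)^{d-1}\beta\otimes\psi^d(y)\qquad\text{for }y\in\RedK^0_G(Y),\ d\ge1.
\end{equation}
To see this, work in $\K^0_G(S^2\times Y)$ and allow unreduced classes $y$. Both sides are additive in $y$ because $\beta^2=0$. By the splitting principle, we may assume that $y$ is a line bundle. Then
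\[
 \sum_{d\ge0}\lambda^d(\beta y)u^d=\frac{1+uHy}{1+uy}=1+\beta\,\frac{uy}{1+uy},
\]
which gives~\eqref{eq:lambda}.

We identify $\RedK^0_G(Z)$ with $\KK^G_0(\C,\Fun Z)$.

\begin{proposition}\label{pro:class}
Let $Z$ be an object of the Spanier--Whitehead category and let $\xi\colon\C\to\Fun Z$ be $R$-finite. There are objects $W$ and $W'$ of that category, a stable map $c\colon Z\wedge W\to W'$, and a commuting diagram
\[
\xymatrix@C+1.5em{
 \C\ar[r]^-{\tau'}\ar[d]_\xi&\Fun W'\ar[r]^-{e'}\ar[d]^{c^*}&\C\ar[d]^\xi\\
 \Fun Z\ar[r]_-{\Id\otimes\tau}&\Fun Z\otimes\Fun W\ar[r]_-{\Id\otimes e}&\Fun Z
}
\]
in $\KK^G$ with $e\circ\tau=1$ and $e'\circ\tau'=1$.
\end{proposition}

\begin{proof}
The assertion for $S^U\wedge Z$ implies the assertion for $Z$: desuspend $c$ and $W'$ by $U$ and use Bott periodicity. So we may assume that $Z=S^2\wedge Z_1$ for a finite pointed $G$-CW-complex $Z_1$. Then $\xi=\beta\otimes\eta$ with an $R$-finite class $\eta\in\RedK^0_G(Z_1)$.

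Choose $V$ and $e$ for $\eta$ as in Proposition~\ref{pro:Adams}. Let $W$ be $\Proj V$ with a disjoint base point, and let $\tau\defeq L$. By~\eqref{eq:Grass}, we may view $e$ as a morphism $\Fun W\to\C$. It satisfies $e\tau=1$.

Write the class $x\defeq\xi\otimes L\in\RedK^0_G(Z\wedge W)$ as $[F]-[F_0]$, where $F$ is a $G$-vector bundle and $F_0$ is its fibre at the base point. Embed $F$ into a trivial bundle. Since $Z\wedge W$ is connected, this defines a $G$-map $c_0\colon Z\wedge W\to\Gr$ to a Grassmannian. We take $F_0$ as the base point of $\Gr$. Let $\tau_0\in\RedK^0_G(\Gr)$ be the tautological bundle minus $F_0$. Then $c_0^*\tau_0=x$.

Let $N\subseteq\RedK^0_G(Z\wedge W)$ be the $R$-submodule spanned by $\lambda^d(x)$ for $d\ge1$. Products of reduced classes vanish on the suspension $Z\wedge W$. So $R\oplus N$ is a subalgebra of $\K^0_G(Z\wedge W)$. It contains
\[
 \lambda^i(F)=\sum_{d=0}^i\lambda^{i-d}(F_0)\lambda^d(x)
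\]
for all $i$. By \S\ref{sec:Grass}, it follows that $c_0^*$ maps $\RedK^0_G(\Gr)$ into $N$.

Equation~\eqref{eq:lambda} for $y=\eta\otimes L$ and the choice of $e$ yield
\[
 (\Id\otimes e)\bigl(\lambda^d(x)\bigr)=(-1)^{d-1}e(L^d)\,\beta\otimes\psi^d(\eta)=(-1)^{d-1}e(L^d)\,\xi.
\]
Hence $(\Id\otimes e)c_0^*$ maps $\RedK^0_G(\Gr)$ into $R\xi$. Since $\RedK^0_G(\Gr)$ is projective, this map factors through $\xi\colon R\to R\xi$. By~\eqref{eq:Grass}, we get a morphism $e_0\colon\Fun\Gr\to\C$ with
\[
 (\Id\otimes e)\circ c_0^*=\xi\circ e_0.
\]
Composing with $\tau_0$ shows that $r\defeq1-e_0\tau_0\in R$ annihilates $\xi$.

Now let $W'\defeq\Gr\vee S^0$, so that $\Fun W'=\Fun\Gr\oplus\C$. Let $c$ be $c_0$ followed by the inclusion into $W'$, and put $\tau'\defeq(\tau_0,1)$ and $e'\defeq(e_0,r)$. Then $e'\tau'=1$ and $c^*\tau'=\xi\otimes\tau$. The right square commutes on $\Fun\Gr$ by the choice of $e_0$, and on the summand $\C$ because $r\xi=0$.
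\end{proof}

\begin{theorem}\label{the:summand}
Let $X$ and $Y$ be finite pointed $G$-CW-complexes. Any $R$-finite morphism $\varphi\colon\Fun X\to\Fun Y$ is a retract, in the category of arrows in $\KK^G$, of the morphism induced by a stable map $f\colon Y\wedge W\to X\wedge W'$ for suitable $W$ and $W'$.
\end{theorem}

\begin{proof}
Let $Z\defeq DX\wedge Y$. The evaluation $\ev\colon\Fun X\otimes\Fun DX\to\C$ is induced by a stable map. By duality,
\[
 \varphi=(\ev\otimes\Id_{\Fun Y})\circ(\Id_{\Fun X}\otimes\xi)
\]
for a unique $\xi\colon\C\to\Fun Z$, and $\xi$ is $R$-finite. Apply Proposition~\ref{pro:class}. The morphism $(\ev\otimes\Id_{\Fun Y\otimes\Fun W})\circ(\Id_{\Fun X}\otimes c^*)$ is induced by a stable map $f$. Tensoring the diagram in the proposition with $\Fun X$ and composing with $\ev$ gives a commuting diagram
\[
\xymatrix@C+1.5em{
 \Fun X\ar[r]^-{\Id\otimes\tau'}\ar[d]_\varphi&\Fun X\otimes\Fun W'\ar[r]^-{\Id\otimes e'}\ar[d]^{f^*}&\Fun X\ar[d]^\varphi\\
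 \Fun Y\ar[r]_-{\Id\otimes\tau}&\Fun Y\otimes\Fun W\ar[r]_-{\Id\otimes e}&\Fun Y.
}
\]
Both rows compose to the identity.
\end{proof}

\begin{corollary}\label{cor:cone}
The cone of an $R$-finite morphism between geometric objects is geometric.
\end{corollary}

\begin{proof}
Extending the morphism by zero on complementary summands only adds summands to its cone. So we may assume that we are in the situation of Theorem~\ref{the:summand}. Complete the two squares there to morphisms of exact triangles. Their composite is the identity on $\Fun X$ and $\Fun Y$, so it is invertible on the cone of $\varphi$. Thus this cone is a direct summand of the cone of $f^*$.
\end{proof}

\section{The image of the correspondence category}

We first show that all $R$-finite objects are geometric. This allows us to ignore them when deciding whether a given object is geometric. For finite groups and for the circle, the remaining problem is simple enough to be solved.

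\subsection{Objects with finite K-theory}

Let $\Fin\subseteq\Dual$ be the class of $R$-finite objects. Since the morphism groups in $\Dual$ are finitely generated over $R$, an object $T\in\Dual$ lies in $\Fin$ if and only if $\KK^G_*(A,T)$ is finite for all $A\in\Dual$. So $\Fin$ is thick. It is also closed under tensor products with objects of $\Dual$. Any morphism into or out of an object of $\Fin$ is $R$-finite.

\begin{theorem}\label{the:finite}
For any compact Lie group, every $R$-finite object is geometric.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:cone}, the geometric objects in $\Fin$ form a thick subcategory $\Fin'$. If $S\in\Fin'$, then $A\otimes S\in\Fin'$ for $A=\Cont(G/H)$ and hence for all $A\in\Dual$. Given $T\in\Fin$, it therefore suffices to find $S\in\Fin'$ such that $T$ is a direct summand of $T\otimes S$.

Choose an integer $n\ge1$ with $n\cdot\Id_T=0$. Then $T$ is a direct summand of $T\otimes\C/n$, and $\C/n$ is geometric. For finite $G$, we may take $S=\C/n$.

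In general, embed $G$ into $\mathrm U(k)$. Let $Y_0\defeq\mathrm U(k)/\T^k$ be the flag manifold, with its tautological line bundles $L_1,\dots,L_k$. By \S\ref{sec:Grass}, $T$ is a direct summand of $T\otimes\Cont(Y_0)$.

Suppose that a closed $G$-manifold $Y_{i-1}$ over $Y_0$ has been constructed. The endomorphism ring of $T\otimes\Cont(Y_{i-1})$ is finite. So multiplication by $L_i^{m_i}$ is the identity on this object for some $m_i\ge1$. Let $Y_i$ be the unit circle bundle of $L_i^{m_i}$ over $Y_{i-1}$. By the Thom isomorphism, $\Cont(Y_i)$ is the cone of multiplication by $1-L_i^{m_i}$ on $\Cont(Y_{i-1})$. Hence $T\otimes\Cont(Y_{i-1})$ is a direct summand of $T\otimes\Cont(Y_i)$.

It follows that $T$ is a direct summand of $T\otimes S$ for the geometric object $S\defeq\Cont(Y_k)\otimes\C/n$. The manifold $Y_k$ is the quotient of $\mathrm U(k)$ by a finite subgroup, so it has finitely many cells, all with finite isotropy groups $H$. For such $H$ and $A\in\Dual$, the group $\KK^G_*(A,\Cont(G/H))\cong\K^H_*(A^\vee)$ is finitely generated over $\Z$. Hence so is $\KK^G_*(A,\Cont(Y_k))$, and $\KK^G_*(A,S)$ is finite. Thus $S\in\Fin'$.
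\end{proof}

\begin{corollary}\label{cor:modulo}
Let $u\colon A'\to A$ be a morphism in $\Dual$ whose cone is $R$-finite.
\begin{enumerate}
\item $A$ is geometric if and only if $A'$ is geometric.
\item If $u$ factors through a geometric object, then $A$ is geometric.
\end{enumerate}
\end{corollary}

\begin{proof}
The cone $T$ of $u$ is geometric by Theorem~\ref{the:finite}. Up to suspension, $A$ and $A'$ are the cones of the $R$-finite morphisms $T\to A'[1]$ and $A\to T$. So Corollary~\ref{cor:cone} gives~(1).

Let $u=ba$ with $a\colon A'\to P$, $b\colon P\to A$ and $P$ geometric. Let $Q$ be the cone of $(a,-u)\colon A'\to P\oplus A$. The morphism $(b,\Id_A)\colon P\oplus A\to A$ factors through $Q$. Hence $A$ is a direct summand of $Q$. The octahedral axiom for $(a,-u)$ and the projection $P\oplus A\to A$ gives an exact triangle $P\to Q\to T\to P[1]$. So $Q$ is geometric by~(1).
\end{proof}

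\subsection{Finite groups}

Let $\mathcal Q$ be the universal UHF algebra with the trivial action. If $A\in\Dual$, then $\KK^G_*(A,B\otimes\mathcal Q)\cong\KK^G_*(A,B)\otimes\Q$.

We need the following consequence of the rational Universal Coefficient Theorem. \emph{If $G$ is finite and $A\in\Boot$, then a morphism $A\to B\otimes\mathcal Q$ vanishes once it induces the zero map on $\K^H_*$ for all subgroups $H$.} This follows from \cite[Theorem 1.1]{MN1}; compare also~\cite{BDM}. The $\Ext$-term in that theorem vanishes for the target $B\otimes\mathcal Q$ by Maschke's Theorem.

\begin{theorem}\label{the:main}
Let $G$ be a finite group. Every dualisable object of $\Boot$ is a direct summand of $\Cont(M)$ for a closed, K-oriented, smooth $G$-manifold $M$. Hence $M\mapsto\Cont(M)$ induces an equivalence from the idempotent completion of $\Lambda$ onto the triangulated category $\Dual$.
\end{theorem}

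\begin{proof}
Let $A\in\Dual$. The groups $\K^H_*(A)\cong\KK^G_*(\Cont(G/H),A)$ are finitely generated. So there is a morphism $b\colon P\to A$ that is surjective on $\K^H_*$ for all $H$, where $P$ is a finite direct sum of objects $\Cont(G/H)$ and their suspensions. Embed it in an exact triangle
\[
 P\xrightarrow{b}A\xrightarrow{\delta}B\to P[1].
\]
Then $\K^H_*(\delta)=0$ for all $H$. By the result just quoted, $\delta$ vanishes in $\KK^G_0(A,B)\otimes\Q$. Thus $n\delta=0$ for some integer $n\ge1$, and $n\cdot\Id_A$ factors through $P$.

The cone $A/n$ is $R$-finite and $P$ is geometric. Hence $A$ is geometric by Corollary~\ref{cor:modulo}. Lemmas \ref{lem:hocolim} and~\ref{lem:manifold} give the first assertion. The second follows from~\eqref{eq:EM} because idempotents split in $\Dual$.
\end{proof}

\begin{example}
Let $G$ be finite. Any finitely generated $R$-module is the cokernel of a matrix over $R$, and hence is $\K^G_0$ of the cone of a morphism $\C^a\to\C^b$. So every finitely generated $R$-module is a direct summand of $\K^0_G(M)$ for some closed $G$-manifold $M$.
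\end{example}

\subsection{Groups of positive dimension}

The following argument adapts Emerson's obstruction~\cite{E}. Let $G$ be a torus. Then $R$ is a unique factorisation domain. Call a prime element of $R$ \emph{special} if it divides a non-zero integer or $1-\chi$ for a character $\chi\ne1$.

By the Localisation Theorem~\cite{S2}, the restriction map $\K^*_G(M)\to\K^*(M^G)\otimes R$ for a closed $G$-manifold becomes invertible when all such $1-\chi$ are inverted. Hence
\begin{equation}\label{eq:obstruction}
 \K^G_*(A)_{(\pi)}\text{ is free over }R_{(\pi)}\text{ if $A$ is geometric and $\pi$ is not special.}
\end{equation}

\begin{proposition}\label{pro:infinite}
If $G$ is an infinite compact Lie group, then $\C/r$ is not geometric for some $r\in R$.
\end{proposition}

\begin{proof}
Let $V$ be a faithful representation, let $n>\dim V$, and put $r\defeq[V]-n$. Let $T$ be a maximal torus. The character $r|_T$ has no zeros on $T$, and it is not an integer multiple of a single character. So it has a prime factor $\pi\in R(T)$ that divides no non-zero integer.

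If $\pi$ divided $1-\chi$ for some $\chi\neq1$, then its zero set in the complexified torus would contain a component of the kernel of $\chi$. But each such component meets $T$. So $\pi$ is not special. Now $\K^T_0(\C/r)_{(\pi)}=R(T)_{(\pi)}/(r)$ is a non-zero torsion module. By~\eqref{eq:obstruction}, even the restriction of $\C/r$ to $T$ is not geometric.
\end{proof}

For the circle, \eqref{eq:obstruction} has a converse.

\begin{theorem}\label{the:circle}
Let $G=\T$ and $A\in\Dual$. Then $A$ is geometric if and only if the torsion submodule of the $\C[t,t^{-1}]$-module $\K^G_*(A)\otimes\C$ is supported at roots of unity.
\end{theorem}

\begin{proof}
The special primes of $R=\Z[t,t^{-1}]$ are the prime numbers and the cyclotomic polynomials $\Phi_n$. So the condition is necessary by~\eqref{eq:obstruction}.

For the converse, we use that $R$ is regular and that all its maximal ideals have height two. The category $\Dual$ is generated by $\C$ because $\Cont(\T/H)\cong\C/(1-t^n)$ for the subgroup $H$ of order $n$. Hence an object of $\Dual$ is $R$-finite once its $\K^G_*$ is finite.

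Call two finitely generated graded $R$-modules \emph{commensurable} if they have isomorphic submodules of finite index. By the Artin--Rees Lemma, any finitely generated module has a submodule of finite index that contains no non-zero finite submodule. In particular, two modules are commensurable if there is a map between them with finite kernel and cokernel.

Let $A_1,A_2\in\Dual$ have commensurable $\K^G_*$. We claim that $A_1$ is geometric if and only if $A_2$ is so. Choose a common submodule $N$ of finite index without non-zero finite submodules. Then $N$ has a projective resolution of length one by the Auslander--Buchsbaum formula. Realise this resolution by a morphism between direct summands of finite sums of copies of $\C$ and $\C[1]$. Its cone $A_N\in\Dual$ has $\K^G_*(A_N)=N$, and the inclusions of $N$ lift to morphisms $A_N\to A_i$. These have $R$-finite cones. So the claim follows from Corollary~\ref{cor:modulo}.

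Now let $A$ satisfy the condition in the theorem. We use the structure theory of modules up to pseudo-isomorphism \cite[VII, \S4, no.~4]{Bo}. Over $R$, finitely generated pseudo-null modules are finite and reflexive modules are projective. So $\K^G_*(A)$ is commensurable with the direct sum of a projective module and finitely many modules $R/(\pi^k)$, placed in even or odd degree. The condition on $A$ says that all these primes $\pi$ are special. By the claim, it remains to show that $\C/\pi^k$ is geometric for special $\pi$.

This is clear if $\pi$ is a prime number. The object $\C/(1-t^n)^k$ is geometric because it comes from the unit sphere in $k$ copies of the character $t^n$. The module $R/(1-t^n)^k$ embeds with finite index into $\bigoplus_{d\mid n}R/(\Phi_d^k)$. By the claim, $\bigoplus_{d\mid n}\C/\Phi_d^k$ is geometric. Hence so is $\C/\Phi_n^k$.
\end{proof}

\subsection{The need for direct summands}

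Let $G=\Z/p$ for a prime $p$, and let $D$ be the mapping cone of the unit map $\C\to\Cont(G)$. This is a commutative $G$-$\Cont^*$-algebra. Let $s$ be the equivariant automorphism of $D$ given by a generator of $G$, and let $t\in R$ be a faithful character. K\"ohler~\cite{Ko} computes that $\KK^G_1(D,D)=0$ and
\begin{equation}\label{eq:Koehler}
 \KK^G_0(D,D)\cong\Z[s,t]\big/\bigl((1-s)(1-t),\,N(s)+N(t)-p\bigr),
\end{equation}
where $N(u)\defeq1+u+\dots+u^{p-1}$; see also~\cite{M}.

\begin{theorem}\label{the:noncomm}
Let $p$ be odd. The object $A\defeq D/(s-t)$ of $\Dual$ is not $\KK^G$-equivalent to any separable commutative $G$-$\Cont^*$-algebra.
\end{theorem}

\begin{proof}
The module $\KK^G_0(D,A)$ is the quotient of the ring~\eqref{eq:Koehler} by $s-t$. Modulo $(t-1)^2$, we have $2N(t)-p=p\bigl(1+(p-1)(t-1)\bigr)$, which is $p$ times a unit. Hence
\[
 \KK^G_0(D,A)\cong\mathbb F_p[t]/(t-1)^2,\qquad\text{with $s$ acting as $t$.}
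\]

Suppose that $A\cong\Cont_0(X)$. Complex conjugation is an equivariant conjugate-linear automorphism of both $D$ and $\Cont_0(X)$. So conjugating Kasparov cycles defines an additive bijection of $\KK^G_0(D,\Cont_0(X))$. It commutes with $s$, which is induced by a homeomorphism, and it turns the action of $t$ into that of $t^{-1}$. Hence $s$ also acts as $t^{-1}$, so that $t^2$ acts as the identity. But $t^2-1=2(t-1)\ne0$ in $\mathbb F_p[t]/(t-1)^2$.
\end{proof}

\section{The Universal Coefficient Theorem}

Now we pass from dualisable objects to the whole bootstrap class. Given Theorem~\ref{the:main}, this follows the pattern of \cite{N,CSt}.

We view $\Lambda$ as a $\Z/2$-graded category. It has countable morphism groups and countably many isomorphism classes because this is true for $\Dual$. A \emph{$\Lambda$-module} is a contravariant, grading-preserving, additive functor from $\Lambda$ to $\Z/2$-graded Abelian groups. It is \emph{countable} if all its values are countable. It is \emph{free} if it is a direct sum of representable functors and their shifts, and \emph{flat} if it is a filtered colimit of finitely generated free modules. Module homomorphisms have degree zero.

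\begin{definition}
For $A\in\KK^G$, let $\TK(A)$ be the $\Lambda$-module $M\mapsto\KK^G_*(\Cont(M),A)$, where correspondences act through~\eqref{eq:EM}.
\end{definition}

Poincar\'e duality~\cite{Ka} identifies $\TK(A)(M)$ with $\K_{*+\dim M}(\Cont(M,A)\rtimes G)$. The functor $\TK$ is homological and commutes with countable direct sums.

\begin{theorem}\label{the:UCT}
Let $G$ be a finite group, $A\in\Boot$ and $B\in\KK^G$. There is a natural exact sequence
\[
 0\to\Ext^1_\Lambda\bigl(\TK(A[1]),\TK(B)\bigr)\to\KK^G_0(A,B)\to\Hom_\Lambda\bigl(\TK(A),\TK(B)\bigr)\to0.
\]
The $\Ext$-term vanishes if $A$ is dualisable. The functor $\TK$ induces a bijection between $\KK^G$-equivalence classes in $\Boot$ and isomorphism classes of countable flat $\Lambda$-modules.
\end{theorem}

\begin{proof}
Consider the objects $P$ such that $\TK(P)$ is projective and
\[
 \KK^G_0(P,B)\to\Hom_\Lambda\bigl(\TK(P),\TK(B)\bigr)
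\]
is bijective for all $B$. They include $\Cont(M)$ for $M\in\Lambda$ by~\eqref{eq:EM} and the Yoneda Lemma. They are closed under direct summands and countable direct sums. By Theorem~\ref{the:main}, they include all countable direct sums of objects of $\Dual$. This proves the assertion about dualisable $A$.

Lemma~\ref{lem:hocolim} provides an exact triangle
\[
 P\xrightarrow{\Id-\sigma}P\to A\to P[1],\qquad P=\bigoplus_nA_n,\quad A_n\in\Dual,
\]
where $\sigma$ is given by the morphisms $A_n\to A_{n+1}$. The map $\Id-\sigma$ is injective on $\TK(P)=\bigoplus\TK(A_n)$. So $0\to\TK(P)\to\TK(P)\to\TK(A)\to0$ is a projective resolution. Applying $\KK^G_*(-,B)$ to the triangle yields the exact sequence in the theorem. A morphism $\varphi$ with $\TK(\varphi)=0$ corresponds, up to sign, to the module extension obtained by applying $\TK$ to its exact triangle. This shows naturality.

Let $A,B\in\Boot$. Any isomorphism $\TK(A)\cong\TK(B)$ lifts to a morphism. Its cone $C\in\Boot$ has $\TK(C)=0$. Then $\KK^G_*(\Cont(G/H),C)=0$ for all $H$, so that $C=0$. Thus $A\cong B$.

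It remains to determine the range of $\TK$. Write $A_n$ as a direct summand of $\Cont(M_n)$ with $M_n\in\Lambda$. Then $\TK(A)=\varinjlim\TK(A_n)$ is also the colimit of the free modules $\TK(\Cont(M_n))$ along the morphisms
\[
 \Cont(M_n)\to A_n\to A_{n+1}\to\Cont(M_{n+1}).
\]
So it is countable and flat.

Conversely, let $F$ be a countable flat module. The category of finitely generated free modules with a map to $F$ is filtered, has colimit $F$, and is equivalent to a countable category. So it has a cofinal sequence. By the Yoneda Lemma, this sequence lifts to $\Dual$. The homotopy colimit of the lifted sequence is an object $A\in\Boot$ with $\TK(A)\cong F$.
\end{proof}

\begin{corollary}\label{cor:Kirchberg}
Let $G$ be a finite group. Then $\TK$ induces a bijection between
\begin{itemize}
\item cocycle conjugacy classes of pointwise outer $G$-actions on stable Kirchberg algebras that belong to $\Boot$, and
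\item isomorphism classes of countable flat modules over the category of correspondences between closed, K-oriented, smooth $G$-manifolds.
\end{itemize}
\end{corollary}

\begin{proof}
Two pointwise outer actions of a countable amenable group on stable Kirchberg algebras are cocycle conjugate if and only if they are $\KK^G$-equivalent~\cite{GS}. Any action on a separable nuclear algebra is $\KK^G$-equivalent to a pointwise outer action on a stable Kirchberg algebra \cite[Theorem 2.1]{M}. This applies to all objects of $\Boot$ because Type~I algebras are nuclear. Now use Theorem~\ref{the:UCT}.
\end{proof}

One part of Theorem~\ref{the:UCT} survives for all compact Lie groups.

\begin{proposition}
Let $G$ be a compact Lie group and let $A,B\in\Dual$. Then the map $\KK^G_0(A,B)\to\Hom_\Lambda(\TK(A),\TK(B))$ is injective. It is bijective if $A$ is $R$-finite.
\end{proposition}

\begin{proof}
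The second assertion follows from Theorem~\ref{the:finite} and the Yoneda Lemma.

Let $\varphi\colon A\to B$ be non-zero. It remains non-zero after localisation at some maximal ideal $\mathfrak m=(r_1,\dots,r_n)$ of $R$. By Krull's Intersection Theorem, $\varphi\notin r_1^k\KK^G_0(A,B)_{\mathfrak m}$ for some $k$. Let $A_1\defeq(A/r_1^k)[-1]$. The long exact sequence shows that the composite $A_1\to A\to B$ is non-zero at $\mathfrak m$.

Repeating this with $r_2,\dots,r_n$ gives a morphism $A_n\to A$ whose composite with $\varphi$ is non-zero. Each $r_i$ acts nilpotently on $A_n$. So $A_n$ is $R$-finite, and hence a direct summand of $\Cont(M)$ for some $M\in\Lambda$. Then $\varphi$ acts non-trivially on $\TK(A)(M)$.
\end{proof}

\begin{example}
The natural exact sequence in Theorem~\ref{the:UCT} implies that a product of two morphisms in $\Boot$ vanishes if both are annihilated by $\TK$. We show that this fails for $G=\T^2$.

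Let $A_1\defeq\C/(t_1-2)$ and $A_2\defeq\C/(t_2-3)$ in the Kasparov categories of the two circle factors. Let $\theta_i$ be the composite $A_i\to\C[1]\to A_i[1]$. It has infinite order in $\KK^\T_1(A_i,A_i)\cong\Z[1/(i+1)]$. These groups are the odd K-groups of the algebras $(A_i^\vee\otimes A_i)\rtimes\T$. So the K\"unneth Theorem~\cite{RS} shows that $\theta_1\otimes\theta_2$ has infinite order. Hence the odd endomorphisms of $A\defeq A_1\otimes A_2\otimes\mathcal Q$ induced by $\theta_1$ and $\theta_2$ have a non-zero product.

Both $t_1-2$ and $t_2-3$ act nilpotently on $A$, and $2^a3^b\ne1$ for $(a,b)\ne(0,0)$. So $1-\chi$ is invertible on $A$ for all characters $\chi\ne1$. Hence $\Cont(G/H)\otimes A=0$ for $H\ne G$, and
\[
 \K^G_*(\Cont(M)\otimes A)\cong\K^*(M^G)\otimes\K^G_*(A),
\]
naturally for endomorphisms of $A$. Since $\K^G_*(A)=\Q$ is concentrated in even degree, $\TK$ annihilates all odd endomorphisms of $A$.
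\end{example}

\section{Outlook and open questions}

For finite groups, closed manifolds and correspondences determine the equivariant bootstrap class: its dualisable objects are the direct summands of manifolds, and its general objects correspond to countable flat modules. We have not tried to make the invariant economical. The manifolds in our proof are built by repeatedly forming mapping cones of maps to Grassmannians, and we give no estimate for their dimensions.

Two questions about commutative models are not settled here. The argument for Theorem~\ref{the:noncomm} gives nothing for $\Z/2$, whose characters are real. And we do not know whether every object of $\Boot$ for a finite group, dualisable or not, is a direct summand of a single commutative algebra. Our method would need a uniform choice of the functional in Proposition~\ref{pro:Adams} for infinitely many classes.

For a general compact Lie group, Corollary~\ref{cor:modulo} shows that $R$-finite objects never obstruct geometricity. For tori of higher rank, there are also subvarieties of positive dimension in positive characteristic to consider. We do not have a criterion like Theorem~\ref{the:circle} in that case.

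Finally, correspondences are defined in~\cite{EM} for all proper groupoids. The proof of Theorem~\ref{the:summand} uses only duality, projective spaces and Grassmannians. So we expect a version of it for groupoids with finite isotropy groups and enough equivariant vector bundles. The rational step in Theorem~\ref{the:main} would then have to be replaced by a hypothesis.

\begin{thebibliography}{99}
\bibitem{AHS} J.~F. Adams, A.~S. Harris and R.~M. Switzer, \emph{Hopf algebras of cooperations for real and complex K-theory}, Proc. London Math. Soc. \textbf{23} (1971).
\bibitem{Ba} P. Balmer, \emph{Separability and triangulated categories}, Adv. Math. \textbf{226} (2011).
\bibitem{BD} P. Baum and R.~G. Douglas, \emph{K homology and index theory}, Proc. Sympos. Pure Math. \textbf{38}, Amer. Math. Soc., 1982.
\bibitem{BOSW} P. Baum, H. Oyono-Oyono, T. Schick and M. Walter, \emph{Equivariant geometric K-homology for compact Lie group actions}, Abh. Math. Semin. Univ. Hambg. \textbf{80} (2010).
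\bibitem{BDM} S. Bouc, I. Dell'Ambrogio and R. Martos, \emph{A general Greenlees--May splitting principle}, preprint, 2024.
\bibitem{Bo} N. Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.
\bibitem{BuD} U. Bunke and B. D\"unzinger, \emph{$G$-categories, bootstrap classes and UCT}, arXiv:2609.28254.
\bibitem{CSt} J.~D. Christensen and N.~P. Strickland, \emph{Phantom maps and homology theories}, Topology \textbf{37} (1998).
\bibitem{CS} A. Connes and G. Skandalis, \emph{The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984).
\bibitem{DL} M. Dadarlat and T.~A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996).
\bibitem{D} I. Dell'Ambrogio, \emph{Equivariant Kasparov theory of finite groups via Mackey functors}, J. Noncommut. Geom. \textbf{8} (2014).
\bibitem{DEM} I. Dell'Ambrogio, H. Emerson and R. Meyer, \emph{An equivariant Lefschetz fixed-point formula for correspondences}, Doc. Math. \textbf{19} (2014).
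\bibitem{E} H. Emerson, \emph{Localization techniques in circle-equivariant KK-theory}, preprint, 2010.
\bibitem{EM} H. Emerson and R. Meyer, \emph{Bivariant K-theory via correspondences}, Adv. Math. \textbf{225} (2010).
\bibitem{GS} J. Gabe and G. Szab\'o, \emph{The dynamical Kirchberg--Phillips theorem}, Acta Math. \textbf{232} (2024).
\bibitem{I} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983).
\bibitem{Ka} G.~G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988).
\bibitem{Ko} M. K\"ohler, \emph{Universal coefficient theorems in equivariant KK-theory}, Ph.D. thesis, Universit\"at G\"ottingen, 2010.
\bibitem{LMS} L.~G. Lewis, J.~P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. \textbf{1213}, Springer, 1986.
\bibitem{M} R. Meyer, \emph{On the classification of group actions on $C^*$-algebras up to equivariant KK-equivalence}, Ann. K-Theory \textbf{6} (2021).
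\bibitem{MN1} R. Meyer and G. Nadareishvili, \emph{A universal coefficient theorem for actions of finite groups on $C^*$-algebras}, arXiv:2406.11787.
\bibitem{MN2} R. Meyer and G. Nadareishvili, \emph{A universal coefficient theorem for actions of finite cyclic groups of square-free order on $C^*$-algebras}, arXiv:2604.12529.
\bibitem{MNe} R. Meyer and R. Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006).
\bibitem{N} A. Neeman, \emph{On a theorem of Brown and Adams}, Topology \textbf{36} (1997).
\bibitem{Ro} J. Rognes, \emph{Galois extensions of structured ring spectra}, Mem. Amer. Math. Soc. \textbf{192} (2008).
\bibitem{RS} J. Rosenberg and C. Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor}, Duke Math. J. \textbf{55} (1987).
\bibitem{S1} G. Segal, \emph{The representation ring of a compact Lie group}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968).
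\bibitem{S2} G. Segal, \emph{Equivariant K-theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968).
\end{thebibliography}
\end{document}
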